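\documentclass{article}
\usepackage{amssymb,amsmath,amsfonts,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\F{\mathcal{F}}
\def\<{\langle}
\def\>{\rangle}
\def\pf{\noindent\emph{Proof:} }
\def\qed{\hfill$\Box$\medskip}

\begin{document}

\title{Quadratic triangulations of toric bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Cayley sum of any number of ample divisors on a smooth toric surface, or on a smooth projective toric variety of Picard number at most three, has a regular unimodular flag triangulation. This answers Sturmfels' question on quadratic Gr\"obner bases for all iterated bundles of such varieties, in every dimension and for every polarization. On an arbitrary smooth projective toric variety we prove the same for all sufficiently ample divisors. As an application, Bernstein's bound for these divisors is attained by real solutions.
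\end{abstract}

\section{Introduction}

Suppose a smooth projective toric variety is embedded by the complete linear system of an ample divisor, with polytope $P$. Oda asked whether the embedding is projectively normal \cite{Oda}. B{\o}gvad conjectured that its ideal is generated by quadrics, and Sturmfels asked whether the ideal has a quadratic Gr\"obner basis \cite[Chapter 13]{St}. All three properties hold if $P$ has a \emph{quadratic triangulation}. This is a triangulation that is regular, unimodular, and flag, the last condition meaning that every set of pairwise adjacent vertices spans a simplex. Indeed, such a triangulation gives an initial ideal generated by squarefree quadratic monomials. Whether every smooth polytope has one is an open problem; see \cite{HPPS}.

The answer is positive for polygons, by a theorem of Bruns, Gubeladze and Trung \cite{BGT}. It has been verified for smooth reflexive polytopes of dimension at most nine \cite{Refl}. Curtis, Le and Lowen have treated the smooth polytopes that are combinatorial products of simplices \cite{CLL}. For some other classes normality is known: it follows from Fakhruddin's theorem \cite{Fa} for split projective bundles over surfaces, and it was proved by Robins \cite{Ro} in Picard number at most three. In this paper we construct quadratic triangulations for these two classes, and for all iterated bundles formed from them.

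Let $X$ be a smooth projective toric variety with character lattice $M$. The \emph{Cayley sum} of nef $T$-divisors $E_1,\ldots,E_k$ is the polytope
\[
 C(E_1,\ldots,E_k)=\mathrm{conv}\,\bigcup_i \,(P_{E_i}\times\{e_i\})\ \subset\ M_\R\times\R^k .
\]
When the $E_i$ are ample, it is the smooth polytope of the tautological bundle on $\P(\bigoplus\mathcal O(E_i))$. Triangulating the individual $P_{E_i}$ is not enough, since a simplex of the Cayley sum may combine faces from several of them.

\begin{theorem}[Cayley sums]\label{cayley}
Let $X$ be a smooth projective toric variety that is a surface or has Picard number at most three. If $E_1,\ldots,E_k$ are ample, then $C(E_1,\ldots,E_k)$ has a quadratic triangulation.
\end{theorem}

\noindent In Picard number at most three it is enough that the $E_i$ be nef. This fails in Picard number four. On the del Pezzo surface of degree six, the three conic bundles give three segments whose Cayley sum has six lattice points and a toric ideal generated by one cubic.

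We define \emph{towers} recursively. A point is a tower. The total space of a toric fibre bundle is a tower if its fibre is a tower and its base is as in Theorem \ref{cayley}.

\begin{theorem}[Sturmfels' question for towers]\label{towers}
The polytope of every ample divisor on a tower has a quadratic triangulation. In particular, its toric ideal has a quadratic Gr\"obner basis with squarefree initial terms.
\end{theorem}

\noindent Towers include all smooth projective toric varieties of Picard number at most three, all split projective bundles over smooth toric surfaces, and all iterated bundles of smooth toric surfaces.

For general $X$, the asymptotic results in the literature concern multiples of one divisor. High Veronese subrings have quadratic Gr\"obner bases \cite{ERT}. By the theorem of Knudsen, Mumford and Waterman \cite[Chapter III]{KKMS}, some multiple of any lattice polytope has a regular unimodular triangulation, and Liu \cite{Liu} showed that all large multiples have unimodular triangulations. We obtain quadratic triangulations on an entire translate of the nef cone, for any number of divisors at once. Put
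\[
 \kappa(X)=\max_C\ \sum_\rho \max\{(D_\rho\cdot C),0\},
\]
where $C$ runs over the invariant curves and $D_\rho$ over the invariant prime divisors.

\begin{theorem}[Sufficiently ample divisors]\label{asymptotic}
Let $X$ be a smooth projective toric variety of dimension $n$, and let $H$ be an ample divisor whose polytope has a regular unimodular triangulation. Put $A=(n+1+n\kappa(X))H$. If $E_i-A$ is nef for $i=1,\ldots,k$, then $C(E_1,\ldots,E_k)$ has a quadratic triangulation.
\end{theorem}

\noindent Such an $H$ always exists by \cite{KKMS}, and $A$ does not depend on $k$. For $k\geq2$ the Cayley sum has lattice width one, so it is not a multiple of a smaller lattice polytope. These results do not decide Sturmfels' question for an arbitrary ample divisor on an arbitrary smooth toric variety.

The proofs enlarge one summand at a time, by adding one prime divisor $D_\rho$. In Section 2 we observe that the region added to the Cayley sum is itself a Cayley sum on $D_\rho$, which allows induction on the dimension. In Sections 3 and 4 we find suitable chains of divisors, in most cases by rounding down a segment of real divisors. The starting triangulation for Theorem \ref{asymptotic} is constructed in an appendix.

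\section{Cayley sums of nef divisors}

All divisors are $T$-invariant, and we use the standard facts on toric varieties in \cite{CLS}. Write $v_\rho$ for the primitive generator of a ray $\rho$. If $E=\sum d_\rho D_\rho$, then
\[
 P_E=\{u\in M_\R:\<u,v_\rho\>+d_\rho\geq0\mbox{ for all }\rho\}.
\]
Let $\F=(E_1,\ldots,E_k)$ be a family of nef divisors, with $E_i=\sum d_{i\rho}D_\rho$. Polytopes of nef divisors add under Minkowski sum. Hence $C(\F)$ is the set of $(u,\lambda)$ such that $\lambda_i\geq0$, $\sum\lambda_i=1$, and
\begin{equation}\label{ineq}
 \<u,v_\rho\>+\sum_i\lambda_i d_{i\rho}\geq0\quad\mbox{for all }\rho .
\end{equation}
Up to lattice isomorphism, $C(\F)$ depends only on the classes of the $E_i$. Subfamilies of $\F$ give faces of $C(\F)$. The face on which equality holds in (\ref{ineq}) for a given $\rho$ is the Cayley sum of the restricted family $\F|_{D_\rho}$.

A real function $w$ on the lattice points of a polytope induces a regular subdivision, by taking the lower convex hull of its graph. We call $w$ a \emph{quadratic weight} if this subdivision is a unimodular flag triangulation. Unimodularity refers to the lattice points in the affine span. Quadratic weights restrict to quadratic weights on faces. Recall that, for small $\epsilon>0$, the subdivision induced by $w+\epsilon w'$ is obtained by subdividing each cell of $w$ according to $w'$.

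\begin{definition}
A nef divisor $E$ \emph{can be adjoined} to $\F$ if every quadratic weight on $C(\F)$ extends to a quadratic weight on $C(\F,E)$.
\end{definition}

\noindent We allow $\F$ to be empty. The zero divisor can always be adjoined, since $C(\F,0)$ is a point or a pyramid of height one over $C(\F)$. In particular, when $X$ is a point every divisor can be adjoined. The next lemma is an instance of the chimney construction of \cite{HPPS}.

\begin{lemma}\label{copy}
Any member of $\F$ can be adjoined to $\F$.
\end{lemma}

\pf Let $w$ be a quadratic weight on $C(\F)$, and consider the projection $C(\F,E_j)\to C(\F)$ sending $e_{k+1}$ to $e_j$. For a lattice point $p$ of the $j$-th summand, write $p'$ for its copy in the last summand. The pullback of $w$ subdivides $C(\F,E_j)$ into the preimages of the simplices $\sigma$ of $w$. If $\sigma_j$ is the face of $\sigma$ in the $j$-th summand, this preimage is the join of the prism $\sigma_j\times[0,1]$ with the opposite face of $\sigma$.

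Choose distinct real numbers $\nu(p)$, and add $\epsilon\nu(p)$ to the weight of each $p'$. This gives every prism the staircase triangulation. A set of its vertices spans a simplex if and only if $\nu(q)\leq\nu(p)$ whenever the set contains $p$ and $q'$.

A maximal simplex projects onto a maximal simplex of $w$, and it contains an edge $pp'$ whose direction generates the kernel of the projection. It is therefore unimodular. Pairwise adjacent vertices project into one simplex of $w$, since that triangulation is flag. They then span a simplex by the staircase condition. \qed

\begin{proposition}\label{step}
Let $E$ and $E'=E+D_\rho$ be nef. Suppose that $E$ can be adjoined to $\F$, and that $E'|_{D_\rho}$ can be adjoined to $(\F,E)|_{D_\rho}$. Then $E'$ can be adjoined to $\F$.
\end{proposition}

\pf Let $Q=C(\F,E')$, with coordinates $(u,\lambda,\mu)$, where $\mu$ belongs to the last summand. Let $d_\rho$ be the coefficient of $D_\rho$ in $E$, and put
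\[
 \ell=\<u,v_\rho\>+\sum_i\lambda_id_{i\rho}+\mu d_\rho .
\]
The inequality for $\rho$ in the description of $Q$ is $\ell+\mu\geq0$. Let $Q^+$, $Q^0$ and $Q^-$ be the parts of $Q$ where $\ell\geq0$, $\ell=0$ and $\ell\leq0$. By (\ref{ineq}),
\[
 Q^+=C(\F,E),\qquad Q^0\cong C\big((\F,E)|_{D_\rho}\big).
\]
On $Q^-$, both $\mu+\ell$ and $-\ell$ are nonnegative. Consider the map
\[
 (u,\lambda,\mu)\longmapsto(u,\lambda,\mu+\ell,-\ell).
\]
It takes $Q^-$ onto the face of $C(\F,E,E')$ where the inequality for $\rho$ is an equality. Here we use that $E$ and $E'$ have the same coefficients on all other rays. The inverse map adds the last two coordinates. Thus we have a lattice isomorphism
\[
 Q^-\cong C\big((\F,E,E')|_{D_\rho}\big),
\]
which takes $Q^0$ to the face obtained by omitting the last summand.

By the two hypotheses, a quadratic weight on $C(\F)$ extends to $Q^+$, and the restriction of this extension to $Q^0$ extends to $Q^-$. Call the resulting function $w$. If $Q^+=Q^0$, then $Q=Q^-$ and we are done.

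Otherwise $\ell$ takes both signs on $Q$. For large $\Lambda$, the weight $w+\Lambda\max\{0,-\ell\}$ induces the union of the two triangulations, and it agrees with $w$ on $C(\F)$. No edge joins a point with $\ell>0$ to a point with $\ell<0$. A set of pairwise adjacent vertices therefore lies in $Q^+$ or in $Q^-$, together with its edges, and it spans a simplex there. \qed

We will usually produce chains of divisors as follows.

\begin{lemma}\label{round}
Let $G\leq E$ be divisors. There is a chain $G=E^0,E^1,\ldots,E^N=E$ in which each $E^{s+1}-E^s$ is a prime divisor and each term has the form
\[
 E^s=\lfloor(1-t)G+tE+L\rfloor,
\]
with $t\in[0,1]$ and $L$ an ample $\R$-divisor.
\end{lemma}

\pf Choose an ample $\R$-divisor $L$ whose coefficients lie in $(0,1)$ and, together with $1$, are linearly independent over $\Q$. As $t$ goes from $0$ to $1$, the displayed divisor increases from $G$ to $E$. No two coefficients jump at the same time. \qed

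\section{Small Picard number, surfaces, and bundles}

We first recall some facts on primitive collections, that is, minimal sets of rays not spanning a cone. Let $X$ have Picard number $p$. Each primitive collection $\mathcal P$ determines an integral curve class $r(\mathcal P)$. It satisfies $(D_\rho\cdot r(\mathcal P))=1$ for $\rho\in\mathcal P$, and $(D_\rho\cdot r(\mathcal P))\leq0$ otherwise. These classes generate the cone of curves \cite{Ba}.

If $p\leq3$, the classification of Kleinschmidt \cite{Kl} and Batyrev \cite{Ba} leaves two possibilities. Either there are exactly $p$ primitive collections and they are disjoint, or $p=3$ and the rays are partitioned into five nonempty sets $X_i$, $i\in\Z/5$, with primitive collections $X_i\cup X_{i+1}$. In both cases, $p-1$ primitive collections never cover all the rays.

\begin{proposition}\label{three}
If $X$ has Picard number at most three, then every nef divisor can be adjoined to every family of nef divisors.
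\end{proposition}

\pf Fix an ample divisor $H$. We use induction on $n=\dim X$, and then on $(E\cdot H^{n-1})$. We may assume that $n>0$ and that the class of $E$ is nonzero.

Choose a generator $r(\mathcal P)$ for each extremal ray of the cone of curves. The face on which $E$ vanishes has dimension at most $p-1\leq2$, so it contains at most $p-1$ of these generators. Let $\rho$ be a ray in none of the corresponding primitive collections. Then $D_\rho$ has degree at most $0$ on the generators where $E$ vanishes. On the others $D_\rho$ has degree at most $1$ and $E$ has degree at least $1$. Hence $E-D_\rho$ is nef, and it can be adjoined by induction.

The variety $D_\rho$ also has Picard number at most three. By induction on $n$, Proposition \ref{step} applies. \qed

Now let $X$ be a surface. In place of the zero divisor, we start from a smallest ample divisor.

\begin{lemma}\label{least}
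A smooth projective toric surface has an ample divisor $G$ such that every ample divisor is linearly equivalent to a divisor $E\geq G$.
\end{lemma}

\pf The map $D\mapsto((D\cdot D_\rho))_\rho$ identifies $\mathrm{Pic}(X)$ with the group of integer relations among the $v_\rho$. Let $\sigma$ be a maximal cone containing $-\sum v_\rho$. Write $-\sum v_\rho=\sum g_\rho v_\rho$, with nonnegative integers $g_\rho$ that vanish except on the two rays of $\sigma$. Let $G$ be a divisor with $(G\cdot D_\rho)=1+g_\rho$ for all $\rho$. It is ample.

Let $E$ be ample and put $D=E-G$. Then $(D\cdot D_\rho)\geq0$ unless $\rho$ is a ray of $\sigma$. Take a line through the origin that meets the interior of $\sigma$ and contains no ray of the fan. Let $\tau$ be the other maximal cone that it crosses. After replacing $E$ by a linearly equivalent divisor, the coefficients of $D$ vanish on both rays of $\tau$.

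Let $\rho_1,\ldots,\rho_r$ be the rays on one side of the line, in order from $\tau$ to $\sigma$, with generators $v_1,\ldots,v_r$. Consider the piecewise linear function whose values on the $v_\rho$ are the coefficients of $D$. It is zero on $\tau$. On crossing $\rho_i$ it changes by $(D\cdot D_{\rho_i})\det(v_i,\,\cdot\,)$, where the plane is oriented in the direction of travel. So the coefficient of $D_{\rho_j}$ in $D$ is
\[
 \sum_{i<j}(D\cdot D_{\rho_i})\det(v_i,v_j).
\]
The determinants are positive because the $v_i$ lie in an open halfplane. The intersection numbers are nonnegative because $i<r$. The same holds on the other side of the line, so $D$ is effective. \qed

\begin{lemma}\label{nef}
Let $X\neq\P^2$ be a smooth projective toric surface, and let $G\leq E$ be ample. Then every divisor in the chain of Lemma \ref{round} is nef.
\end{lemma}

\pf Fix $\rho$ and put $b=\max\{(D_\rho^2),0\}$. We claim that $(A\cdot D_\rho)\geq b+1$ for every ample divisor $A$. This is clear if $b=0$. Suppose $b>0$. The edge of $P_A$ corresponding to $\rho$ has lattice length $(A\cdot D_\rho)$. Its two neighboring edges have lattice points at height one above it, at distance $(A\cdot D_\rho)-b\geq0$ from each other. If this distance were zero, $P_A$ would be a triangle and $X$ would be $\P^2$. This proves the claim.

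It follows that $F=(1-t)G+tE+L$ has degree greater than $b+1$ on $D_\rho$. The positive intersection numbers $(D_{\rho'}\cdot D_\rho)$ add up to $b+2$, so rounding down lowers this degree by at most $b+2$. The integer $(\lfloor F\rfloor\cdot D_\rho)$ is therefore greater than $-1$. \qed

\noindent\textbf{Theorem 1 (Cayley sums)} \emph{Let $X$ be a smooth projective toric variety that is a surface or has Picard number at most three. If $E_1,\ldots,E_k$ are ample, then $C(E_1,\ldots,E_k)$ has a quadratic triangulation.}

\medskip

\pf In Picard number at most three, start with the empty family and apply Proposition \ref{three} repeatedly.

Let $X\neq\P^2$ be a surface, and let $G$ be as in Lemma \ref{least}. Every lattice polygon with at least four boundary lattice points has a quadratic triangulation \cite{BGT}, so $C(G)=P_G$ has a quadratic weight. It suffices to show that an ample divisor $E$ can be adjoined to any family $\F$ containing $G$. For then $C(G,E_1,\ldots,E_k)$ has a quadratic weight, and so does its face $C(E_1,\ldots,E_k)$.

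We may assume $E\geq G$. By Lemmas \ref{round} and \ref{nef}, there is a chain of nef divisors from $G$ to $E$ whose steps are prime divisors. Its first term can be adjoined to $\F$ by Lemma \ref{copy}. Each $D_\rho$ is a projective line, so by Proposition \ref{three} the second hypothesis of Proposition \ref{step} holds at every step. Hence every term of the chain can be adjoined to $\F$. \qed

To pass to bundles, we triangulate a single Cayley sum containing all the fibres of a projection.

\begin{proposition}\label{bundle}
Let $Q$ be a lattice polytope with lattice points $q_1,\ldots,q_k$, and let $q\mapsto E(q)$ be an integral affine family of divisors on $X$ that are nef for $q\in Q$. If $Q$ and $C(E(q_1),\ldots,E(q_k))$ have quadratic triangulations, then so does
\[
 P=\{(u,q):q\in Q,\ u\in P_{E(q)}\}.
\]
\end{proposition}

\pf The map $(u,\lambda)\mapsto(u,\sum\lambda_iq_i)$ takes the Cayley sum onto $P$ and is bijective on lattice points. Let $w_Q$ and $w$ be quadratic weights on $Q$ and on the Cayley sum, and give $P$ the weight $w_Q+\epsilon w$.

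Over a simplex $\sigma$ of $w_Q$, the polytope $P$ is lattice isomorphic to the face of the Cayley sum given by the vertices of $\sigma$, because $\sigma$ is unimodular. It receives the quadratic triangulation of that face. Pairwise adjacent vertices of $P$ lie over a single $\sigma$, since the triangulation of $Q$ is flag, and so they span a simplex. \qed

\noindent\textbf{Theorem 2 (Sturmfels' question for towers)} \emph{The polytope of every ample divisor on a tower has a quadratic triangulation. In particular, its toric ideal has a quadratic Gr\"obner basis with squarefree initial terms.}

\medskip

\pf Let $Z\to X$ be a toric fibre bundle whose base is as in Theorem \ref{cayley}. By induction, assume that the statement holds for the fibre $Y$. In a splitting of the lattice, the ray generators for $Z$ are those for $Y$ together with lifts $(v_\rho,\phi_\rho)$ of those for $X$. The polytope of an ample divisor on $Z$ therefore has the form in Proposition \ref{bundle}. Here $Q$ is the polytope of its restriction to $Y$, and
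\[
 E(q)=\sum_\rho\,(d_\rho+\<q,\phi_\rho\>)D_\rho ,
\]
where the $d_\rho$ are its coefficients on the lifted rays. At a vertex of $Q$, the divisor $E(q)$ is the restriction to an invariant section, and so is ample. By convexity it is ample for all $q\in Q$. Now apply Theorem \ref{cayley} and Proposition \ref{bundle}. The statement on Gr\"obner bases follows from \cite[Theorem 8.3 and Corollary 8.9]{St}. \qed

\section{Sufficiently ample divisors}

In higher dimension we keep one reference divisor for each dimension of face. Rounding loses a bounded amount of positivity, which is made up by passing to the next smaller reference divisor.

\begin{proposition}\label{reference}
Let $X$ be a smooth projective toric variety of dimension $n$, let $H$ be ample, and let $c\geq1$ and $\kappa\geq\kappa(X)$ be integers. Put $G_j=(c+j\kappa)H$. If $\F$ contains $G_0,\ldots,G_n$ and $E-G_n$ is nef, then $E$ can be adjoined to $\F$.
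\end{proposition}

\pf We use induction on $n$, the case $n=0$ being clear. A nef divisor is linearly equivalent to an effective one, so we may assume $E\geq G_n$. Take the chain $E^s$ from $G_n$ to $E$ given by Lemma \ref{round}. Each term satisfies
\[
 E^s-G_{n-1}=\kappa H+t(E-G_n)+L-\sum_\rho\epsilon_\rho D_\rho ,\qquad 0\leq\epsilon_\rho<1 .
\]
On an invariant curve, $\kappa H$ has degree at least $\kappa$ and the last sum has degree at most $\kappa$. Thus $E^s-G_{n-1}$ is nef, and in particular $E^s$ is ample.

The invariant prime divisors of $D_\rho$ are the restrictions of the other invariant prime divisors that meet it, so $\kappa(D_\rho)\leq\kappa$. By induction, $E^{s+1}|_{D_\rho}$ can be adjoined to $(\F,E^s)|_{D_\rho}$ for all $s$ and $\rho$. Since $E^0$ can be adjoined to $\F$ by Lemma \ref{copy}, the result follows from Proposition \ref{step}. \qed

\noindent\textbf{Theorem 3 (Sufficiently ample divisors)} \emph{Let $X$ be a smooth projective toric variety of dimension $n$, and let $H$ be an ample divisor whose polytope has a regular unimodular triangulation. Put $A=(n+1+n\kappa(X))H$. If $E_i-A$ is nef for $i=1,\ldots,k$, then $C(E_1,\ldots,E_k)$ has a quadratic triangulation.}

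\medskip

\pf Take $c=n+1$ and $\kappa=\kappa(X)$, so that $A=G_n$. By Proposition \ref{dilations} in the appendix, $C(G_0,\ldots,G_n)$ has a quadratic weight. Adjoin $E_1,\ldots,E_k$ in turn by Proposition \ref{reference}, and restrict to the face $C(E_1,\ldots,E_k)$. \qed

\noindent By Proposition \ref{bundle}, the same conclusion holds for any polarized toric bundle over $X$, provided that the polytope of the fibre has a quadratic triangulation and the restrictions to the invariant sections lie in $A+\mathrm{Nef}(X)$.

We end with an application of the deformation method of Viro, in the form given by Sturmfels \cite{St2} and Huber and Sturmfels \cite{HS}.

\begin{corollary}
Let $n=\dim X$, and let $E_1,\ldots,E_n$ be as in Theorem \ref{cayley} or Theorem \ref{asymptotic}. There are real Laurent polynomials with Newton polytopes $P_{E_1},\ldots,P_{E_n}$ that have $(E_1\cdot\ldots\cdot E_n)$ nondegenerate common zeros in $(\R^*)^n$.
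\end{corollary}

\pf Let $w$ be a quadratic weight on the Cayley sum, and put
\[
 f_i=\sum_{u\in P_{E_i}\cap M}t^{w(u,e_i)}x^u,\qquad t>0 .
\]
The mixed volume $(E_1\cdot\ldots\cdot E_n)$ is the sum of the normalized volumes of the maximal simplices with two vertices in each summand \cite{HS}. By unimodularity, it is the number of these simplices.

Each such simplex has its own slope $\xi$, for which $w(u,e_i)-\<u,\xi\>$ attains its minimum exactly at the two vertices in the $i$-th summand. Substitute $t^{-\xi}x$ for $x$ and divide each $f_i$ by the lowest power of $t$. As $t\to0$, the system tends to a binomial system whose exponent differences form a basis of $M$. This has a nondegenerate real solution, which persists for small $t$. Different slopes give different solutions of the original system when $t$ is small. \qed

\section{Appendix: Cayley sums of dilations}

We use the following form of the correspondence between initial ideals and triangulations. Let $Q$ be a lattice polytope with a weight $w$ and a reflexive symmetric relation on its lattice points. Suppose that
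\begin{itemize}
\item[(a)] for every $k$, each lattice point of $kQ$ is a sum of $k$ pairwise related lattice points, uniquely up to order;
\item[(b)] each related pair has smaller total weight than every other pair with the same sum.
\end{itemize}
By (b), a decomposition of least weight is pairwise related, and by (a) it is unique. The initial ideal of the toric ideal is therefore generated by the products of unrelated pairs. By (a), the lattice points of $Q$ also generate the affine lattice. So $w$ is a quadratic weight, by \cite[Theorem 8.3 and Corollary 8.9]{St}.

We also use sorting \cite[Chapter 14]{St}. Two multisets $\{i_1\leq\cdots\leq i_r\}$ and $\{j_1\leq\cdots\leq j_r\}$ of integers \emph{interlace} if $i_1\leq j_1\leq i_2\leq\cdots\leq j_r$, or if this holds with their roles exchanged. A multiset of size $kr$ has a unique partition into $k$ pairwise interlacing multisets of size $r$. It is obtained by dealing out the elements cyclically in increasing order.

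\begin{proposition}\label{dilations}
Let $P$ be an $n$-dimensional lattice polytope with a regular unimodular triangulation $\mathcal T$, and let $c_0,\ldots,c_m\geq n+1$ be integers. Then the Cayley sum of $c_0P,\ldots,c_mP$ has a quadratic triangulation.
\end{proposition}

\pf Number the vertices of $\mathcal T$ from $1$ to $N$, and let $h$ be a weight inducing $\mathcal T$. By unimodularity, the lattice points of $cP$ correspond bijectively to the vectors $x\in\N^N$ with coordinate sum $c$ whose support is a face of $\mathcal T$. We record a lattice point of the $a$-th summand as $(a,S,y)$. Here $S$ is the support of $x$, and $y$ is the multiset obtained from $x$ by removing one copy of each element of $S$.

Call two points related if they can be ordered as $(a,S,y)$, $(a',S',y')$ so that:
\begin{enumerate}
\item $a\leq a'$ and $S\supset S'$;
\item both $y$ and $y'$ are supported in $S'$;
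\item if $(a,S)=(a',S')$ then $y$ and $y'$ interlace, and otherwise no element of $y$ exceeds an element of $y'$.
\end{enumerate}

We check (a). A lattice point in the $k$-th multiple of the Cayley sum consists of labels $a_1\leq\cdots\leq a_k$ and a vector $z\in\N^N$, supported on a face, with coordinate sum $\sum c_{a_j}$. A pairwise related decomposition can be ordered so that its labels are the $a_j$ and $S_1\supset\cdots\supset S_k$. All of its vectors are supported on the face $S_1$, so they add up to $z$. By condition 2, the $y_j$ are supported in $S_k$. This forces
\[
 S_j=\{i:z_i\geq j\},\qquad \sum_j y_j=\big(\max\{z_i-k,0\}\big)_i .
\]
The size of $y_j$ must be $c_{a_j}-\#S_j$. These numbers are nonnegative, since $\#S_j\leq n+1$, and they have the correct sum. Condition 3 now determines the $y_j$. We list the elements of $\sum y_j$ in increasing order, cut the list into consecutive segments, one for each value of $(a_j,S_j)$, and deal out each segment cyclically. Conversely, this recipe gives a pairwise related decomposition.

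For (b), consider the six functions
\[
\begin{array}{lll}
 w_1=\sum_i h(i)x_i, & w_2=-\#S, & w_3=a\cdot\#S,\\[4pt]
 w_4=-(\#S)^2, & w_5=-\theta\sum_i i\,y_i, & w_6=\sum_{i\leq j}(y_i+\cdots+y_j)^2 ,
\end{array}
\]
where $\theta=(n+2)a-\#S$ and $y_i$ now denotes the multiplicity of $i$ in $y$. Fix the sum of a pair of points, with labels $a\leq a'$ and associated vector $z$. We minimize the total values of $w_1,\ldots,w_6$ in turn.

The total of $w_1$ is least exactly when $S\cup S'$ is a face, that is, when $x+x'=z$. Among these pairs, the total of $w_2$ is least exactly when every $i$ with $z_i\geq2$ lies in both supports. Then $S\cap S'$ and $S\cup S'$ are fixed, and $y$ and $y'$ are supported in $S\cap S'$.

If $a<a'$, minimizing $w_3$ gives $S\supset S'$. If $a=a'$, the total of $w_3$ is constant, and minimizing $w_4$ makes the supports nested. We may then again assume $S\supset S'$.

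If $(a,S)\neq(a',S')$, then $\theta<\theta'$, and minimizing $w_5$ puts the largest elements in $y'$. Otherwise the total of $w_5$ is constant. In that case the total of $w_6$ is least exactly when all corresponding interval sums of $y$ and $y'$ differ by at most one, which means that $y$ and $y'$ interlace.

The related pair satisfies each of these conditions, and it is the only pair that satisfies all of them. Hence (b) holds for $w=\sum_i\epsilon^iw_i$ with $\epsilon>0$ small. \qed

\end{document}
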